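\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[A quadratic clock for symmetric random walks]{A quadratic clock for symmetric random walks
and its applications to multiple ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Stein, ergodic averages along a symmetric aperiodic random walk on the integers converge almost everywhere for every bounded function.
In this paper we show that this theorem has no trilinear analogue.
We construct a symmetric walk, three commuting transformations, and three continuous functions whose triple averages along the walk diverge at every point,
although they converge in norm and the corresponding Ces\`{a}ro averages converge uniformly.
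Such walks are generic under every moment condition weaker than finite variance.
As further applications we show that the same walks admit no variational estimate for double recurrence averages
and no pointwise ergodic theorem along the squares.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Triple averages along a random walk}
Let $T_1,\ldots,T_k$ be commuting invertible measure-preserving transformations of a probability space $X$
and let $f_1,\ldots,f_k$ be bounded measurable functions on $X$.
We will compare the Ces\`{a}ro averages
$$ C_N(x) := \frac{1}{2N+1}\sum_{n=-N}^{N} f_1(T_1^n x)\cdots f_k(T_k^n x) $$
with the averages along a random walk,
\begin{equation}\label{eqwalkaverages}
A_m^{\mu}(x) := \sum_{n\in\mathbb{Z}} \mu^{\ast m}(n)\, f_1(T_1^n x)\cdots f_k(T_k^n x) .
\end{equation}
Here $\mu$ is a probability measure on $\mathbb{Z}$ and $\mu^{\ast m}$ is its $m$-th convolution power.
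In other words, $\mu^{\ast m}$ is the law of the position $W_m$ of the walk after $m$ independent steps distributed according to $\mu$.
We call $\mu$ \emph{symmetric} if $\mu(-n)=\mu(n)$ for all $n$,
and \emph{aperiodic} if its support is not contained in a coset of a proper subgroup of $\mathbb{Z}$.

The case $k=1$ is well understood.
If $\mu$ is symmetric and aperiodic, then $A_m^{\mu}$ converges almost everywhere by the theorems of Stein \cite{Stein} and Rota \cite{Rota},
and no moment assumption is needed.
Bellow, Jones, and Rosenblatt \cite{BJR} replaced symmetry by a weaker condition on $\widehat{\mu}$, the bounded angular ratio,
and Losert \cite{Los} showed that this condition cannot be dropped.

For $k\geq 2$ norm convergence of $C_N$ is a theorem of Tao \cite{Tao},
and it carries over to $A_m^{\mu}$ for every aperiodic $\mu$.
Pointwise convergence of $C_N$ is a case of the Furstenberg--Bergelson--Leibman conjecture \cite{BL}, \cite{Fra}.
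It was established by Bourgain \cite{BouDouble} for two powers of one transformation and by Donoso and Sun \cite{DS} for distal systems,
while the recent preprint \cite{OAI} treats consecutive powers of one mixing transformation.
If $\mu$ is aperiodic and has mean zero and finite variance, then $A_m^{\mu}(x)$ converges whenever $C_N(x)$ does.
Both of these transfers from $C_N$ to $A_m^{\mu}$ are recalled in Proposition~\ref{proptransfer} below.

It is natural to ask whether symmetry can take the place of finite variance, as it does for a single function.
We have not seen this question recorded in print, and we know of no earlier answer to it.
We show that the answer is negative for every $k\geq 3$.

Fix a function $\Phi\colon\mathbb{Z}\to[1,\infty)$ such that
\begin{equation}\label{eqgauge}
\lim_{|n|\to\infty}\frac{\Phi(n)}{n^2}=0 .
\end{equation}
Let $\mathcal{M}_\Phi$ be the set of symmetric probability measures $\mu$ on $\mathbb{Z}$ with $\sum_n\Phi(n)\mu(n)<\infty$.
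It is a complete metric space under the distance $\sum_n\Phi(n)|\mu(n)-\nu(n)|$.
We say that a \emph{generic} $\mu\in\mathcal{M}_\Phi$ has some property if all members of a dense $G_\delta$ subset of $\mathcal{M}_\Phi$ have it.

\begin{theorem}\label{theoremtriple}
A generic $\mu\in\mathcal{M}_\Phi$ is aperiodic and has the following property.
There exist a compact metric space $X$ with a Borel probability measure, three commuting measure-preserving homeomorphisms $T_1,T_2,T_3$ of $X$,
and continuous functions $f_1,f_2,f_3$ of modulus one for which the following statements hold.
\begin{itemize}
\item[(a)]
For every $x\in X$, each point of the unit circle is a limit point of the sequence $(A_m^{\mu}(x))_{m=1}^{\infty}$.
\item[(b)]
The averages $C_N$ converge to $0$ uniformly on $X$, and so do the averages $A_m^{\nu}$ for every aperiodic $\nu$ with mean zero and finite variance.
Moreover, $A_m^{\mu}\to 0$ in $\mathrm{L}^2(X)$.
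\end{itemize}
\end{theorem}

For instance, taking $\Phi(n)=1+n^2/\log(2+|n|)$ we obtain examples with finite moments of all orders less than $2$.
Finite variance is therefore the weakest moment condition under which pointwise convergence passes from $C_N$ to $A_m^{\mu}$.
Examples with $k>3$ are obtained by adding constant functions.

The theorem also limits possible approaches to the conjecture itself.
The kernels $\mu^{\ast m}$ are asymptotically translation invariant, they give norm convergence of all multiple averages,
and their linear averages satisfy maximal and variational inequalities on every $\mathrm{L}^p$, $1<p<\infty$; see \cite{LMX}.
These properties alone cannot imply pointwise convergence for three commuting transformations.

Let us describe the feature of the walk that is responsible for the divergence.
We write $e(t):=e^{2\pi i t}$ and $\mathbb{T}:=\mathbb{R}/\mathbb{Z}$.
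Take a positive integer $L$ and $0<\varepsilon<1$.
We say that $\mu$ has an \emph{$(L,\varepsilon)$-clock} if there exist a number $0<\omega<\varepsilon$ and integers $m_1,\ldots,m_L$ with
$$ m_1>1/\varepsilon, \qquad m_{l+1}>m_l/\varepsilon \ \textup{ for } 1\leq l<L, $$
such that for every $(v_1,\ldots,v_L)\in\mathbb{T}^L$ one can find a rational number $\vartheta\in[\omega,(1+\varepsilon)\omega]$ satisfying
\begin{equation}\label{eqclock}
\mathbb{E}\,\big|e(\vartheta W_{m_l}^2)-e(v_l)\big|<\varepsilon, \qquad l=1,\ldots,L .
\end{equation}
Thus, the phase $\vartheta W_m^2$ is almost deterministic at $L$ widely separated times, and its values at those times can be prescribed by the choice of $\vartheta$.
We say that $\mu$ has the \emph{clock property} if it has an $(L,\varepsilon)$-clock for all $L$ and $\varepsilon$.

\begin{theorem}\label{theoremclock}
A generic $\mu\in\mathcal{M}_\Phi$ is aperiodic and has the clock property.
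\end{theorem}

The conclusions of Theorem~\ref{theoremtriple} will be proved for every aperiodic measure with the clock property.

The construction combines several familiar ideas.
Concentration of a quadratic form in many variables, together with its use against three-term progressions, goes back to Behrend \cite{Beh}.
Bourgain \cite{BouSz} used a second difference of a quadratic phase to detect the length of the gap in such a progression.
We also let the frequency depend on a variable that is shared by all of the functions.
This is similar to the way in which the Carleson operator is found inside two-dimensional bilinear Hilbert transforms in \cite{DT} and \cite{KTZ}.

\subsection{An application to double recurrence}
Variational estimates quantify convergence by bounding the number of large jumps.
For a symmetric aperiodic $\mu$ and $k=1$ the averages \eqref{eqwalkaverages} have bounded $r$-variation for all $r>2$, by a result of Le Merdy and Xu \cite{LMX}.
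For Ces\`{a}ro averages with $T_1=T$ and $T_2=T^2$, pointwise variational bounds are due to Do, Oberlin, and Palsson \cite{DOP}.
Norm-variation bounds were obtained for two commuting transformations in \cite{DKST} and for any number of them in \cite{DDRST}.
The linear result for random walks and the bilinear results for Ces\`{a}ro averages have no common generalization, even in norm and along lacunary times.

\begin{corollary}\label{cordouble}
Suppose that $\mu$ has the clock property.
There exist a measure-preserving transformation $T$ and functions $f_1,f_2$ of modulus one such that
the averages \eqref{eqwalkaverages} with $T_1=T$, $T_2=T^2$ satisfy
$$ \sup\ \sum_{l=1}^{L-1}\big\|A_{m_{l+1}}^{\mu}-A_{m_l}^{\mu}\big\|_{\mathrm{L}^1}^{r}=\infty $$
for every $1\leq r<\infty$.
The supremum is taken over all finite sequences $m_1,\ldots,m_L$ of positive integers with $m_{l+1}>2m_l$.
\end{corollary}

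\subsection{An application to averages along the squares}
Bourgain \cite{BouSq} proved that the Ces\`{a}ro averages of $f(T^{n^2}x)$ converge almost everywhere for $f\in\mathrm{L}^p$, $p>1$.
By Proposition~\ref{proptransfer}, for bounded $f$ the same holds along every aperiodic walk with mean zero and finite variance.
Together with Theorem~\ref{theoremclock}, the next result shows that this moment condition is again the best possible, even for symmetric walks.

\begin{corollary}\label{corsquares}
Suppose that $\mu$ has the clock property and take $\eta>0$.
There exist an ergodic rotation $T$ of $\mathbb{T}^{\mathbb{N}}$ and an open set $E$ of measure less than $\eta$ such that
$$ \limsup_{m\to\infty}\ \sum_{n\in\mathbb{Z}}\mu^{\ast m}(n)\,\mathbf{1}_E(T^{n^2}x)=1 \quad\textup{for every } x . $$
In particular, these averages diverge on a set of measure greater than $1-\eta$.
\end{corollary}

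Deducing divergence from Fourier transforms with prescribed values is in the spirit of Bourgain's entropy criterion \cite{BouEnt}.
In the present situation a direct argument is shorter.

\section{Construction of the clock}

This section is devoted to the proof of Theorem~\ref{theoremclock}.
We write $\|t\|$ for the distance from $t$ to the nearest integer and recall that
\begin{equation}\label{eqchord}
4\|s-t\|\leq|e(s)-e(t)|\leq 2\pi\|s-t\| .
\end{equation}
Let $\mathcal{U}(L,\varepsilon)$ be the set of measures in $\mathcal{M}_\Phi$ that have an $(L,\varepsilon)$-clock.

\begin{lemma}\label{lemmaopen}
The set $\mathcal{U}(L,\varepsilon)$ is open in $\mathcal{M}_\Phi$.
\end{lemma}

\begin{proof}
Take $\mu\in\mathcal{U}(L,\varepsilon)$ with its parameters $\omega,m_1,\ldots,m_L$.
For each admissible $\vartheta$ the vectors $v$ satisfying \eqref{eqclock} form an open set, and these sets cover $\mathbb{T}^L$.
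By compactness, finitely many values of $\vartheta$ suffice.
Minimize over these values the largest of the $L$ expectations in \eqref{eqclock}.
The result is a continuous function of $v$ that is everywhere less than $\varepsilon$, so it is at most $\varepsilon-\delta$ for some $\delta>0$.
If $\mu$ is replaced by $\nu$, then each expectation changes by at most
$$ 2\,\|\mu^{\ast m_l}-\nu^{\ast m_l}\|_{\ell^1}\leq 2m_L\|\mu-\nu\|_{\ell^1} . $$
Since $\Phi\geq 1$, this is less than $\delta$ for all $\nu$ in a neighborhood of $\mu$.
\end{proof}

The main step is to install a clock by a small perturbation.
We will add rare long jumps, whose lengths are chosen so that a suitable multiple of $W_m^2$ counts them modulo $1$.
The law of large numbers then makes this count almost deterministic.

\begin{proposition}\label{propdense}
Every finitely supported $\nu\in\mathcal{M}_\Phi$ lies in the closure of $\mathcal{U}(L,\varepsilon)$.
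\end{proposition}

\begin{proof}
Suppose that $\nu$ is supported in $[-B,B]$, where $B\geq 1$, and put $\delta:=\varepsilon/32$.
Choose positive integers $b,\lambda,\Lambda,D$, in this order, so that
\begin{equation}\label{eqparameters}
b>\frac{1}{\delta}, \qquad \lambda\geq\frac{b^L}{\delta^2}, \qquad \Lambda\geq\frac{\lambda b^L}{\delta}, \qquad D\geq\frac{\Lambda^2}{\delta} .
\end{equation}
Take distinct primes $p_1,\ldots,p_D>\Lambda/\delta$ and let $M$ be their product.
The Chinese remainder theorem gives integers $r_1,\ldots,r_D\in[1,M]$ such that
\begin{equation}\label{eqidempotents}
r_i\equiv 1 \pmod{p_i}, \qquad r_i\equiv 0 \pmod{p_{i'}} \ \textup{ for } i'\neq i .
\end{equation}
Finally, put
$$ \rho:=\frac{\delta}{3(b+1)\Lambda M} $$
and fix an integer $Q\geq B\,b^{L/2}\delta^{-1/2}\rho^{-1}$.

For an integer $s>\lambda^{1/2}$ let $q:=Qs$.
Let $\pi_s$ be the law of $\pm qr_i$, where the sign and the index $i\in\{1,\ldots,D\}$ are independent and uniformly distributed, and define
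$$ \mu_s:=\Big(1-\frac{\lambda}{s^2}\Big)\nu+\frac{\lambda}{s^2}\,\pi_s . $$
None of the earlier parameters depend on $s$.
Hence, by \eqref{eqgauge},
$$ \sum_{n}\Phi(n)|\mu_s(n)-\nu(n)|
\leq\frac{\lambda}{s^2}\Big(\sum_n\Phi(n)\nu(n)+\max_{i,\pm}\Phi(\pm Qr_i s)\Big)\to 0 \quad\textup{as } s\to\infty . $$
We claim that for all large $s$ the measure $\mu_s$ has an $(L,\varepsilon)$-clock with
$$ m_l:=s^2b^{l-1}, \qquad \omega:=\frac{b}{q^2} . $$
The requirements $\omega<\varepsilon$, $m_1>1/\varepsilon$, and $m_{l+1}>m_l/\varepsilon$ are clear when $s$ is large.

Take any $v_1,\ldots,v_L\in[0,1)$ and let
$$ \kappa:=\sum_{l=1}^{L}\lfloor bv_l\rfloor\,b^{-l}\in[0,1) . $$
The fractional part of $\kappa b^{l-1}$ and the number $v_l$ have the same first digit in base $b$, so
\begin{equation}\label{eqdigits}
\|\kappa b^{l-1}-v_l\|<1/b<\delta, \qquad l=1,\ldots,L .
\end{equation}
Put $a_i:=\lfloor p_i\kappa/\lambda\rfloor$, let $\beta$ be the fractional part of $\sum_{i=1}^{D}a_i/p_i$, and define
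$$ \vartheta:=\frac{b+\beta}{q^2} . $$
This number is rational and it belongs to $[\omega,(1+\varepsilon)\omega]$, because $1/b<\varepsilon$.

Now fix $l$.
We realize each step of the walk as a \emph{long} step drawn from $\pi_s$ with probability $\lambda/s^2$,
and as a \emph{short} step drawn from $\nu$ otherwise.
Let $J$ be the number of long steps among the first $m_l$ steps and write
$$ W_{m_l}=Y+qZ , $$
where $Y$ is the sum of the short steps and $qZ$ is the sum of the long ones.
The variable $J$ is binomial with mean $\lambda b^{l-1}$ and variance at most $\lambda b^{l-1}$. Therefore
\begin{equation}\label{eqcount}
\mathbb{E}\,\Big|\frac{J}{\lambda}-b^{l-1}\Big|\leq\Big(\frac{b^{l-1}}{\lambda}\Big)^{1/2}\leq\delta .
\end{equation}
Consider the following three exceptional events.
\begin{itemize}
\item $J>\Lambda$. By Markov's inequality its probability is at most $\lambda b^{l-1}/\Lambda\leq\delta$.
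\item $J\leq\Lambda$ and two long steps use the same index $i$. Its probability is at most $\Lambda^2/D\leq\delta$.
\item $|Y|>\rho q$. Since $Y$ is a sum of $m_l$ independent centered variables bounded by $B$,
its probability is at most $m_lB^2/(\rho q)^2\leq b^LB^2/(\rho Q)^2\leq\delta$.
\end{itemize}

Suppose that none of them occurs.
Then $Z=\sum_{i\in I}\pm r_i$ for a set $I$ of exactly $J\leq\Lambda$ indices, and in particular $|Z|\leq\Lambda M$.
From $\vartheta W_{m_l}^2=(b+\beta)(Z+Y/q)^2$ we get
\begin{equation}\label{eqshortsteps}
\big|\vartheta W_{m_l}^2-(b+\beta)Z^2\big|\leq(b+1)(2\Lambda M\rho+\rho^2)\leq\delta .
\end{equation}
By \eqref{eqidempotents}, the residue of $Z^2$ modulo $p_i$ is $1$ for $i\in I$ and $0$ for $i\notin I$, regardless of the signs.
Consequently,
$$ (b+\beta)Z^2\equiv\sum_{i=1}^{D}\frac{a_iZ^2}{p_i}\equiv\sum_{i\in I}\frac{a_i}{p_i} \pmod 1 . $$
Each term of the last sum differs from $\kappa/\lambda$ by less than $\delta/\Lambda$, so the sum differs from $\kappa J/\lambda$ by at most $\delta$.
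Combining this with \eqref{eqdigits} and \eqref{eqshortsteps} we arrive at
$$ \|\vartheta W_{m_l}^2-v_l\|\leq 3\delta+\Big|\frac{J}{\lambda}-b^{l-1}\Big| . $$
The exceptional events have total probability at most $3\delta$, so \eqref{eqchord} and \eqref{eqcount} give
$$ \mathbb{E}\,\big|e(\vartheta W_{m_l}^2)-e(v_l)\big|\leq 6\delta+8\pi\delta<32\delta=\varepsilon . \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremclock}]
Finitely supported measures are dense in $\mathcal{M}_\Phi$, as we see by moving the mass outside a large symmetric interval to the origin.
By Lemma~\ref{lemmaopen} and Proposition~\ref{propdense} each $\mathcal{U}(L,\varepsilon)$ is open and dense.
So is the set of measures with $\mu(0)>0$ and $\mu(1)>0$, all of which are aperiodic.
An $(L,\varepsilon)$-clock yields an $(L',\varepsilon')$-clock whenever $L'\leq L$ and $\varepsilon\leq\varepsilon'<1$.
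Hence every member of $\bigcap_{L\geq 2}\mathcal{U}(L,1/L)$ has the clock property, and Baire's theorem completes the proof.
\end{proof}

\section{Proof of Theorem 1}

By Theorem~\ref{theoremclock} we can assume that $\mu$ is aperiodic and has the clock property.
The plan is to study averages of the form
$$ \mathbb{E}\,e\big(\theta(x+W_m)\,W_m^2\big) , $$
in which the frequency $\theta$ depends on the current position of the walk.
We build $\theta$ in stages.
At each stage a new clock cancels all phases introduced earlier, at a time that depends on the starting point $x$.
Afterwards we recognize these expressions as triple ergodic averages.

\smallskip
We construct recursively positive integers $P_j$ and $P_{j-1}$-periodic functions $\theta_j\colon\mathbb{Z}\to\mathbb{Q}$,
such that $P_{j-1}$ divides $P_j$ and the function $\Theta_j:=\theta_1+\cdots+\theta_j$ takes values in $P_j^{-1}\mathbb{Z}$.
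We also produce positive numbers $\varepsilon_j,\omega_j,R_j$.
Start with $P_0:=1$, $\Theta_0:=0$, and $\omega_0:=R_0:=1$.

At stage $j\geq 1$ abbreviate $P:=P_{j-1}$ and put
\begin{equation}\label{eqepsilons}
\varepsilon_j:=\min\Big\{2^{-j},\ \frac{1}{j^2P^2},\ \frac{\omega_{j-1}}{2},\ \frac{1}{jR_{j-1}^2}\Big\} .
\end{equation}
Take a $(jP,\varepsilon_j)$-clock and denote its parameter $\omega$ by $\omega_j$.
Label its $jP$ times as $m_j(x,h)$, where $x\in\mathbb{Z}/P\mathbb{Z}$ and $h\in\{1,\ldots,j\}$.
For $u\in\mathbb{Z}/P\mathbb{Z}$ consider the targets
$$ v_u(x,h):=\frac{h}{j}-\Theta_{j-1}(u)\,(u-x)^2\in\mathbb{T} . $$
They are well defined, because $\Theta_{j-1}$ is $P$-periodic and $P\Theta_{j-1}$ is integer-valued.
For each $u$ the clock provides a rational number $\theta_j(u)$ such that
\begin{equation}\label{eqthetasize}
\omega_j\leq\theta_j(u)\leq(1+\varepsilon_j)\omega_j
\end{equation}
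and
\begin{equation}\label{eqprogrammed}
\mathbb{E}\,\big|e\big(\theta_j(u)W_{m_j(x,h)}^2\big)-e\big(v_u(x,h)\big)\big|<\varepsilon_j \quad\textup{for all } x \textup{ and } h .
\end{equation}
This defines a $P$-periodic function $\theta_j$.
Choose a multiple $P_j$ of $2P$ for which $P_j\Theta_j$ is integer-valued.
Finally, choose $R_j\geq 1$ so large that
\begin{equation}\label{eqradius}
\mathbb{P}\big(|W_{m_j(x,h)}|>R_j\big)\leq 1/j \quad\textup{for all } x \textup{ and } h .
\end{equation}
This completes stage $j$.

Since $\omega_j<\varepsilon_j\leq\omega_{j-1}/2$, we have
\begin{equation}\label{eqomegasum}
\sum_{i>j}\omega_i\leq 2\omega_{j+1}\leq\omega_j .
\end{equation}
Let $K$ be the inverse limit of the groups $\mathbb{Z}/P_j\mathbb{Z}$, which is a compact group containing $\mathbb{Z}$.
Each $\theta_j$ is a locally constant function on $K$.
By \eqref{eqthetasize} and \eqref{eqomegasum} the series $\theta:=\sum_{j\geq 1}\theta_j$ converges uniformly to a continuous real function on $K$.

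\begin{lemma}\label{lemmatheta}
\begin{itemize}
\item[(a)]
For every $x\in K$, each point of the unit circle is a limit point of the sequence
$\big(\mathbb{E}\,e(\theta(x+W_m)W_m^2)\big)_{m=1}^{\infty}$.
\item[(b)]
Uniformly in $x\in K$ we have
$$ \lim_{N\to\infty}\frac{1}{2N+1}\sum_{n=-N}^{N}e\big(\theta(x+n)\,n^2\big)=0 . $$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $j$ and $h\in\{1,\ldots,j\}$.
Write $P=P_{j-1}$ and $W=W_{m_j(x,h)}$, where $x$ is reduced modulo $P$.
On the event that $x+W\equiv u\pmod P$ we have $W\equiv u-x\pmod P$, and so
$$ \Theta_j(x+W)W^2-\frac{h}{j}\equiv\theta_j(u)W^2-v_u(x,h) \pmod 1 . $$
Summing \eqref{eqprogrammed} over the $P$ possible values of $u$ we obtain
\begin{equation}\label{eqstage}
\mathbb{E}\,\big|e\big(\Theta_j(x+W)W^2\big)-e(h/j)\big|\leq P\varepsilon_j\leq 1/j .
\end{equation}
The later stages are negligible at this time.
Indeed, by \eqref{eqepsilons}, \eqref{eqthetasize}, and \eqref{eqomegasum},
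$$ 0\leq\theta-\Theta_j\leq 4\omega_{j+1}\leq\frac{4}{jR_j^2} . $$
Using \eqref{eqchord} on the event $\{|W|\leq R_j\}$ and \eqref{eqradius} for its complement, we deduce from \eqref{eqstage} that
$$ \big|\mathbb{E}\,e\big(\theta(x+W)W^2\big)-e(h/j)\big|\leq\frac{3+8\pi}{j} . $$
The times $m_j(x,h)$ exceed $1/\varepsilon_j\geq 2^j$ and $h$ is arbitrary, so the claim follows.

(b) We will use van der Corput's second derivative test \cite[Theorem 2.2]{GK} in the following special case.
For $\xi>0$, $\zeta\in\mathbb{R}$, and a finite set $I$ of consecutive integers one has
\begin{equation}\label{eqvdc}
\Big|\sum_{t\in I}e(\xi t^2+\zeta t)\Big|\leq c\,\big(|I|\,\xi^{1/2}+\xi^{-1/2}\big) ,
\end{equation}
with an absolute constant $c$.

The numbers $N_j:=j\,\omega_j^{-1/2}$ increase to infinity.
Suppose that $N_j\leq N<N_{j+1}$ and again write $P=P_{j-1}$.
By \eqref{eqepsilons}, \eqref{eqthetasize}, and \eqref{eqomegasum}, for $|n|\leq N$ we have
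$$ 0\leq n^2\sum_{i>j}\big(\theta_i(x+n)-\omega_i\big)\leq N_{j+1}^2\sum_{i>j}\varepsilon_i\omega_i
\leq N_{j+1}^2\,2^{-j}\omega_{j+1}=2^{-j}(j+1)^2 . $$
Thus, at the cost of an error $2\pi\,2^{-j}(j+1)^2$, we can replace each function $\theta_i$ with $i>j$ by the constant $\omega_i$.

Now restrict $n$ to a residue class, $n=r+Pt$.
On this class $\Theta_{j-1}(x+n)n^2$ is constant modulo $1$ and $\theta_j(x+n)$ is constant.
Up to a factor of modulus one, the sum over the class is therefore $\sum_t e(\alpha(r+Pt)^2)$, where
$$ \alpha:=\theta_j(x+r)+\sum_{i>j}\omega_i\in[\omega_j,3\omega_j] . $$
Apply \eqref{eqvdc} with $\xi=\alpha P^2$, add the estimates for the $P$ classes, and divide by $2N+1$.
The result is at most
$$ c\,\Big(P(3\omega_j)^{1/2}+\frac{1}{(2N+1)\,\omega_j^{1/2}}\Big)\leq\frac{3c}{j} , $$
because $\omega_j<\varepsilon_j\leq(jP)^{-2}$ and $N\geq N_j$.
None of these bounds depend on $x$, and $j\to\infty$ as $N\to\infty$.
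\end{proof}

It remains to produce the transformations. Let
$$ X:=K\times(\mathbb{T}^2)^{\mathbb{Z}} $$
be equipped with its Haar probability measure and denote its points by $y=\big(x,(a_t,b_t)_{t\in\mathbb{Z}}\big)$.
Put $\gamma:=\theta/2$ and define
\begin{align*}
Uy & := \Big(x+1,\ \big(a_{t+1},\,b_{t+1}\big)_{t\in\mathbb{Z}}\Big) , \\
Vy & := \Big(x,\ \big(a_t+\gamma(x+t),\ b_t+2a_t+\gamma(x+t)\big)_{t\in\mathbb{Z}}\Big) .
\end{align*}
Both maps are homeomorphisms.
The map $U$ is the product of a rotation and a shift, while for each fixed $x$ the map $V$ acts on every copy of $\mathbb{T}^2$ by an invertible affine map.
Hence both preserve the measure.
They commute, since $UVy$ and $VUy$ have the same first coordinate $x+1$ and the same $t$-th pair
$$ \big(a_{t+1}+\gamma(x+t+1),\ b_{t+1}+2a_{t+1}+\gamma(x+t+1)\big) . $$
By induction, for every integer $n$ the map $V^n$ replaces $b_t$ by $b_t+2na_t+n^2\gamma(x+t)$.

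We take
$$ T_1:=UV^{-1}, \qquad T_2:=U, \qquad T_3:=UV $$
and
$$ f_1(y):=e(b_0), \qquad f_2(y):=e(-2b_0), \qquad f_3(y):=e(b_0) . $$
The coordinates $b_0$ of the points $T_1^ny$, $T_2^ny$, $T_3^ny$ are respectively
$$ b_n-2na_n+n^2\gamma(x+n), \qquad b_n, \qquad b_n+2na_n+n^2\gamma(x+n) . $$
Therefore
\begin{equation}\label{eqidentity}
f_1(T_1^ny)\,f_2(T_2^ny)\,f_3(T_3^ny)=e\big(\theta(x+n)\,n^2\big) .
\end{equation}
Part (a) of Theorem~\ref{theoremtriple} and the uniform convergence of $C_N$ are now exactly the two parts of Lemma~\ref{lemmatheta}.
The remaining assertions of part (b) follow from Proposition~\ref{proptransfer},
whose second part we apply in the space of continuous functions on $X$.

\section{Proof of Corollaries 3 and 4}

We begin with Corollary~\ref{cordouble}.
For each $i\in\mathbb{N}=\{1,2,\ldots\}$ take an $(L_i,1/2)$-clock with $L_i:=2^{i^2}+1$ and let $\vartheta_i$ correspond to the targets $v_l=l/2$.
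Consider the space $\mathbb{N}\times\mathbb{T}^2$, in which the $i$-th torus carries the Haar measure of total mass $2^{-i}$, and put
$$ T(i,a,b):=\big(i,\ a+\vartheta_i/2,\ b+2a+\vartheta_i/2\big), \qquad f_1:=e(-2b), \qquad f_2:=e(b) . $$
The same computation as before gives
$$ f_1\big(T^n(i,a,b)\big)\,f_2\big(T^{2n}(i,a,b)\big)=e(-b)\,e(\vartheta_in^2) . $$
Let $m_1,\ldots,m_{L_i}$ be the times of the $i$-th clock, so that $m_{l+1}>2m_l$.
By \eqref{eqclock}, on the $i$-th torus the function $A_{m_l}^{\mu}$ is within $1/2$ of $(-1)^le(-b)$.
Hence $\|A_{m_{l+1}}^{\mu}-A_{m_l}^{\mu}\|_{\mathrm{L}^1}\geq 2^{-i}$ for $1\leq l<L_i$.
The sum in the statement is then at least $2^{i^2-ir}$, which is unbounded in $i$.

\smallskip
For Corollary~\ref{corsquares} choose integers $L_i\geq 2$ with $\sum_{i\geq 1}4/L_i<\eta$.
Take an $(L_i,\varepsilon_i)$-clock with $\varepsilon_i:=1/(iL_i)$ and let $\vartheta_i$ correspond to the targets $v_l=l/L_i$.
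The inequalities \eqref{eqclock} are strict and their left hand sides are continuous in $\vartheta$.
We can thus perturb these numbers so that $1,\vartheta_1,\vartheta_2,\ldots$ become linearly independent over $\mathbb{Q}$, while \eqref{eqclock} still holds.
The rotation $T$ of $\mathbb{T}^{\mathbb{N}}$ by $(\vartheta_i)_{i\geq 1}$ is then ergodic, and the open set
$$ E:=\bigcup_{i\geq 1}\big\{x\in\mathbb{T}^{\mathbb{N}} : \|x_i\|<2/L_i\big\} $$
has measure less than $\eta$.

Given $x$ and $i$, pick $l\in\{1,\ldots,L_i\}$ with $\|x_i+l/L_i\|<1/L_i$.
Let $W$ be the position of the walk at the $l$-th time of the $i$-th clock; this time exceeds $i$.
If $T^{W^2}x\notin E$, then $\|\vartheta_iW^2-l/L_i\|\geq 1/L_i$.
By \eqref{eqchord}, \eqref{eqclock}, and Markov's inequality this has probability at most $L_i\varepsilon_i/4=1/(4i)$.
Hence the upper limit of the averages equals $1$ at every point.
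Wherever the averages converge, their limit must be $1$, and by Fatou's lemma the set of such points has measure less than $\eta$.

\section{Additional remarks}

For completeness we prove the two standard facts that relate averages along a walk to Ces\`{a}ro averages.
The first of them relies on Austin's version \cite{Aus} of Tao's theorem.
It states that the averages of $\prod_{j}f_j\circ T_j^n$ over any sequence of intervals whose lengths tend to infinity converge in $\mathrm{L}^2$,
to a limit that does not depend on the intervals.

\begin{proposition}\label{proptransfer}
Let $\nu$ be an aperiodic probability measure on $\mathbb{Z}$.
\begin{itemize}
\item[(a)]
For any commuting transformations and any bounded functions, $A_m^{\nu}$ converges in $\mathrm{L}^2$ to the same limit as $C_N$.
\item[(b)]
Suppose that $\nu$ also has mean zero and finite variance.
If $(F_n)_{n\in\mathbb{Z}}$ is a bounded sequence in a Banach space and $\frac{1}{2N+1}\sum_{|n|\leq N}F_n\to F$,
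then $\sum_n\nu^{\ast m}(n)F_n\to F$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u_N$ be the uniform probability measure on $\{-N,\ldots,N\}$ and let $\delta_a$ be the unit mass at $a$.

(a) By aperiodicity, some power $\nu^{\ast d}$ charges two consecutive integers $a$ and $a+1$.
Write $\nu^{\ast d}=c\tau+(1-c)\nu'$, where $c>0$, $\tau=(\delta_a+\delta_{a+1})/2$, and $\nu'$ is a probability measure.
We have $\|\tau^{\ast i}-\delta_1\ast\tau^{\ast i}\|_{\ell^1}=O(i^{-1/2})$.
Expanding the powers of $\nu^{\ast d}$ by the binomial theorem we get $\|\nu^{\ast m}-\delta_1\ast\nu^{\ast m}\|_{\ell^1}\to 0$.
Thus $\|\nu^{\ast m}-u_N\ast\nu^{\ast m}\|_{\ell^1}\to 0$ for each fixed $N$.
The average with weights $u_N\ast\nu^{\ast m}$ is a convex combination of averages over intervals of length $2N+1$.
By Austin's theorem all of these are close to the limit of $C_N$ when $N$ is large, uniformly in the position of the interval.

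(b) Let $\sigma^2>0$ be the variance of $\nu$ and let $g_m$ be the probability measure on $\mathbb{Z}$ proportional to $\exp(-n^2/(2\sigma^2m))$.
The local limit theorem \cite[Chapter VII]{Pet} states that $m^{1/2}\sup_n|\nu^{\ast m}(n)-g_m(n)|\to 0$.
Both measures are centered and have variance $O(m)$, so Chebyshev's inequality upgrades this to $\|\nu^{\ast m}-g_m\|_{\ell^1}\to 0$.
Finally,
$$ g_m=\sum_{N=0}^{\infty}(2N+1)\big(g_m(N)-g_m(N+1)\big)\,u_N $$
is a convex combination in which each coefficient tends to $0$ as $m\to\infty$.
\end{proof}

Let us close by pointing out what has not been decided.
Theorem~\ref{theoremtriple} neither proves nor disproves the Furstenberg--Bergelson--Leibman conjecture, since the Ces\`{a}ro averages in our example converge.
We also do not know whether $A_m^{\mu}$ converges almost everywhere for every symmetric aperiodic $\mu$ when $k=2$.
Identity \eqref{eqidentity} needs all three terms of a second difference in order to eliminate the variables $a_n$ and $b_n$.
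For two functions, Corollary~\ref{cordouble} shows only that a positive answer could not come with a variational estimate.

\end{document}
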